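\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{\bf Remark}
\newtheorem{definition}{\bf Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\link}{Link}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\dv}{div}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\cip}[2]{\langle #1, #2 \rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\S}{\mathbb{S}}
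\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bT}{\boldsymbol{T}}
\newcommand{\bS}{\boldsymbol{S}}
\newcommand{\bN}{\boldsymbol{N}}
\newcommand{\bj}{\boldsymbol{j}}
\newcommand{\zb}{\bar z}
\renewcommand{\d}{\mathrm{d}}

\begin{document}

\title[Zero modes of magnetic links]{Zero modes of magnetic links, triple linking numbers and the Alexander polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study zero modes of Dirac operators on the three-sphere whose magnetic field is an Aharonov--Bohm flux along a smooth oriented link. We show that they are governed by invariants finer than linking numbers and writhes. If the linking numbers vanish and no writhe is an odd integer, the operators define a class in the odd $K$-theory of the torus of fluxes. We prove that the part of this class which the spectral flow does not see is given by Milnor's triple linking numbers. Every such realization of the Borromean rings therefore has a zero mode for some fluxes, even if its helicity is zero for all fluxes. We also find the limiting spectrum of a thin closed braid. For fluxes close to $2\pi$, the eigenvalues created by the braid are given by the zeros of a multivariable Alexander polynomial.
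\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A magnetic link is a magnetic field concentrated on a link $L=\gamma_1\cup\dots\cup\gamma_K\subset\S^3$, with flux $2\pi\alpha_k$ along $\gamma_k$. Portmann, Sok and Solovej \cite{PSS1} attached to it a self-adjoint Dirac operator $\cD_{L,\alpha}$ with discrete spectrum, which depends only on the class of $\alpha$ in the torus $\T^K=(\R/\Z)^K$. These operators serve as a model for a basic question: which features of a three-dimensional magnetic field produce zero modes?

In \cite{PSS2} the same authors found zero modes by means of the spectral flow. If $\gamma_k$ is unknotted, the spectral flow of the loop on which $\alpha_k$ runs from $0$ to $1$ is
\begin{equation}\label{eq:PSS}
\Big\lfloor \tfrac12\big(1-\Wr(\gamma_k)\big)-\sum_{k'\ne k}\alpha_{k'}\link(\gamma_k,\gamma_{k'})\Big\rfloor ,
\end{equation}
provided that the number in brackets is not an integer. Here $\Wr$ is the writhe. Sok and Solovej \cite{SS} extended the computation to torus knots and their iterated cables, and found no dependence on the knot type.

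Linking numbers and writhes are the ingredients of the helicity of the field. It is natural to ask whether any finer topology forces zero modes. A second question is where on the torus the zero modes lie; in \cite{PSS2} they are located only for unions of Hopf fibres. This paper answers the first question with Milnor's triple linking number. It answers the second, for thin closed braids, with the Alexander polynomial.

\subsection{Overview}
Zero modes in three dimensions were discovered by Loss and Yau \cite{LY}, and they limit the stability of atoms in magnetic fields \cite{FLL}. Erd\H{o}s and Solovej \cite{ES} constructed a large family of them by lifting the two-dimensional zero modes of Aharonov and Casher \cite{AC} through the Hopf fibration. Magnetic links lead to further examples, since they can be approximated by smooth fields \cite{PSS3}.

The spectral flow \cite{APS} is the degree one part of the $K^1$-class of a family of self-adjoint Fredholm operators; see \cite{DZ} for the other parts. For a closed three-manifold, the degree three part of the Dirac family over the torus of flat connections is the triple cup product \cite[Section~35]{KM}. Our first theorem is an analogue of this fact for links. The index theorem for families does not apply to magnetic links. Eigenfunctions collapse onto the link as a flux approaches $2\pi$, and the family is continuous only in the weak topology of Wahl \cite{Wahl}. In the setting of electroweak strings, Vachaspati \cite{Va} has asked whether fermions can be sensitive to link invariants beyond the linking number.

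Two works are close to our second theorem. Sok and Solovej \cite{SS} let a cable knot, whose strands rotate rigidly, shrink onto its core, and they determined the energies at which eigenfunctions collapse. Kenneth and Avron \cite{KA} studied the adiabatic transport of Aharonov--Casher zero modes when $N$ planar fluxes are braided. They found that the holonomy is topological when there are $N-1$ zero modes, and that it is then the Burau representation if the fluxes are equal. The underlying description by periods is that of Deligne and Mostow \cite{DM}. We prove that this holonomy determines the limiting three-dimensional spectrum for an arbitrary braid. The step from the Burau representation to the Alexander polynomial is classical, and we use Morton's version \cite{Mo}.

\subsection{Main results}
We call a link \emph{admissible} if its linking numbers vanish and none of its components has an odd integer as its writhe. By \cite{PSS2}, this makes $\alpha\mapsto\cD_{L,\alpha}$ Wahl continuous on all of $\T^K$. The family then has a class in $K^1(\T^K)$, see Section~\ref{sec:class}. We denote its Chern character by
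\[
c(L)\in H^{\mathrm{odd}}(\T^K;\Z),
\]
and write $x_k=[\d\alpha_k]$. The coefficient of $x_k$ in $c(L)$ is the spectral flow of the $k$-th coordinate loop. We determine all the other coefficients. Let $\bar\mu_L(ijk)\in\Z$ be the triple linking numbers of Milnor \cite{Mi}.

\begin{theorem}[Triple linking forces zero modes]\label{thm:milnor}
For every admissible link $L$, the part of $c(L)$ of degree greater than one is
\[
\pm\sum_{i<j<k}\bar\mu_L(ijk)\,x_ix_jx_k ,
\]
with a sign that does not depend on $L$. In particular, if some triple linking number is non-zero, then $\ker\cD_{L,\alpha}\ne\{0\}$ for some $\alpha$.
\end{theorem}

Apart from admissibility, nothing is assumed about the shape of the link, and its components may be knotted. As an example, take the Borromean rings formed by three planar ellipses in $\R^3$. Their writhes and linking numbers vanish. Hence the helicity is zero for all fluxes, and by \eqref{eq:PSS} every loop has zero spectral flow. They nevertheless have a zero mode, and no admissible deformation removes all zero modes.

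For the second result, let $\beta$ be a braid with $N\ge2$ strands, let $\hat\beta$ be its closure, and let $A$ be its axis, oriented so that it links the strands positively. Let $\Delta_{\hat\beta\cup A}(t_1,\dots,t_K,t_0)$ be the multivariable Alexander polynomial, where $t_0$ belongs to $A$. We place $\beta$ in a tube of radius $\eps$ around a knot $\gamma$ of length $\ell$, and call the resulting link $L_\eps$ (Section~\ref{sec:thin}). Let $2\pi\Phi$ be the total flux through the tube.

\begin{theorem}[Eigenvalues and the Alexander polynomial]\label{thm:alex}
Let $\alpha\in(0,1)^K$ satisfy $\Phi>N-1$. As $\eps\to0$, the spectrum of $\cD_{L_\eps,\alpha}$ converges to the union of the spectrum of $\cD_{\gamma,\Phi}$ and the set of solutions $\lambda$ of
\begin{equation}\label{eq:alex}
\Delta_{\hat\beta\cup A}\big(e^{2\pi i\alpha_1},\dots,e^{2\pi i\alpha_K},\,-e^{i(\lambda\ell+\pi\Wr(\gamma))}\big)=0 .
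\end{equation}
The convergence holds with multiplicities on bounded intervals, locally uniformly in $\alpha$.
\end{theorem}

If $\gamma$ is a great circle, then $L_\eps$ has the link type of $\hat\beta$, and every link type occurs in this way. The operator $\cD_{\gamma,\Phi}$ is then invertible, so \eqref{eq:alex} with $\lambda=0$ accounts for all zero modes in this range of fluxes as $\eps\to0$. Moreover, the limiting spectra determine the Alexander polynomial of the link (Corollary~\ref{cor:zero}). For $\Phi<N-1$, $\Phi\notin\Z$, we also find the limiting spectrum (Theorem~\ref{thm:bulk}), in terms of a holonomy which need not be topological.

Theorem~\ref{thm:milnor} is deduced from the analysis of thin braids. For the Borromean braid, the holonomy is a map from a simplex of fluxes to $\mathbf{SU}(2)$, and the Alexander polynomial shows that it has degree $\pm1$. A cut-and-paste argument carries this computation over to all admissible links. The analysis is in Section~\ref{sec:proofs}. It rests on an elliptic estimate whose constant depends only on the Lipschitz norm of a frame tangent to the link. This estimate remains uniform when strands come together and when fluxes approach integers.

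\subsubsection*{\bf Convention:}
Links are smooth and oriented, with ordered components. Inner products are antilinear in the first entry. The symbol $\doteq$ means equality up to a sign and a monomial in the variables $t_k$.

\section{Dirac operators of magnetic links -- background}\label{sec:back}

This section collects what we need from \cite{PSS1,PSS2}.

\subsection{The operators}
Let $F_\alpha$ be the flat Hermitian line bundle on $\S^3\setminus L$ whose sections are the multivalued functions that acquire the factor $t_k=e^{2\pi i\alpha_k}$ along a positive meridian of $\gamma_k$. It is associated with the $\Z^K$-covering of $\S^3\setminus L$. By a \emph{gauge} we mean a measurable section of this covering. A gauge identifies the square integrable $F_\alpha$-valued spinors with the fixed space $\cH=L^2(\S^3)^2$. Cutting along Seifert surfaces gives the singular gauge of \cite{PSS1}. Two gauges differ by a factor $e^{2\pi i\alpha\cdot n(x)}$, with $n$ measurable and $\Z^K$-valued. This is a strongly continuous family of unitaries on $\T^K$.

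Let $D=-i\sigma(\nabla)$ act on $F_\alpha$-valued spinors. All derivatives are taken on $\S^3\setminus L$. Let $P_+=\frac12(1+\sigma(\boldsymbol n))$, where $\boldsymbol n$ is a smooth unit vector field near $L$ extending the unit tangent. Then $\cD_{L,\alpha}$ is the restriction of $D$ to
\begin{equation}\label{eq:dom}
\dom\cD_{L,\alpha}=\{\psi\in L^2:\ D\psi\in L^2,\ P_+\psi\in H^1\text{ near }L\}.
\end{equation}
By \cite{PSS1}, this operator is self-adjoint with compact resolvent, a component with integer $\alpha_k$ may be deleted, and the kernel is trivial for every flux if $L$ is a round circle.

We add two elementary remarks. Let $d=\dist(\cdot,L)$. Applying the Lichnerowicz formula to $(d-t)_+\psi$ and letting $t\downarrow0$ gives
\begin{equation}\label{eq:cacc}
\norm{d\,\nabla\psi}\le C\big(\norm{\psi}+\norm{D\psi}\big)
\end{equation}
with an absolute constant. Two choices of $P_+$ differ by a smooth matrix of size $O(d)$, so \eqref{eq:dom} does not depend on $\boldsymbol n$. Secondly, curves have zero capacity, so every $H^1$ section is a limit in $H^1$ of smooth sections vanishing near $L$.

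\subsection{Framings and local coordinates}\label{sec:coord}
Let $\gamma$ be a knot of length $\ell$ with arclength $s$ and unit tangent $\bT$. A \emph{zero framing} is a positive orthonormal frame $(\bT,\bS,\bN)$ along $\gamma$ whose push-off has linking number zero with $\gamma$. Equivalently, it is homotopic to a Seifert frame. Put $\tau=\cip{\nabla_{\bT}\bS}{\bN}$. We give the point $\exp_{\gamma(s)}(x\bS+y\bN)$ the coordinates $(s,z)$, where $z=x+iy=|z|e^{i\theta}$, and we extend the frame by parallel transport along the normal geodesics. Then
\begin{equation}\label{eq:fermi}
\begin{gathered}
\partial_s=(1+O(|z|))\bT+\tau\partial_\theta,\qquad \bS=\partial_x+O(|z|^2),\qquad \bN=\partial_y+O(|z|^2),\\
\vol=(1+O(|z|))\,\d s\,\d x\,\d y .
\end{gathered}
\end{equation}
Lift $(\bS,\bN,\bT)$ to a spin frame, in which these vectors act as the three Pauli matrices. In that frame
\begin{equation}\label{eq:Dref}
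D=-i\begin{pmatrix}\bT&\bS-i\bN\\ \bS+i\bN&-\bT\end{pmatrix}+Z,\qquad Z_{22}=-\frac\tau2\ \text{ on }\gamma,
\end{equation}
with a smooth matrix $Z$. These formulas follow from \cite[Section~2]{PSS2}. By \cite[Appendix~A]{PSS2},
\begin{equation}\label{eq:twist}
\int_0^\ell\tau\,\d s=-2\pi\Wr(\gamma),
\end{equation}
and the spin frame changes sign after one turn around $\gamma$. The components of a spinor are therefore antiperiodic in $s$.

\subsection{Continuity in the link and the fluxes}\label{sec:cont}
Let $(L_r)_{r\in[0,1]}$ be a smooth isotopy, and carry the singular gauge along with it. The following facts are proved in \cite[Section~3]{PSS2}. The map $(r,\alpha)\mapsto\cD_{L_r,\alpha}$ is continuous in the strong resolvent sense on $[0,1]\times\T^K$. For every bump function $\varphi$, the operator $\varphi(\cD_{L_r,\alpha})$ is norm continuous on $[0,1]\times(0,1)^K$. If every $L_r$ is admissible, there is a bump function $\varphi$ with $\varphi(0)>0$ for which it is norm continuous on $[0,1]\times\T^K$.

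In both statements $\varphi$ may be replaced by any continuous $f$ supported in $\{\varphi>0\}$. Indeed, $f(\cD)=(f/\varphi)(\cD)\varphi(\cD)$ is the product of a strongly continuous family and a norm continuous family of compact operators.

\section{Convergence of Dirac operators along thin braids}

\subsection{Thin braids}\label{sec:thin}
Fix a knot $\gamma$ with a zero framing; we call it the \emph{core}. A braid $\beta$ is given by smooth functions $z_1,\dots,z_N:\R\to\{|z|<\frac12\}$ which are pairwise distinct at each $s$ and are permuted by the shift $s\mapsto s+\ell$. We put
\[
L_\eps=\{(s,\eps z_j(s)):\ s\in\R,\ 1\le j\le N\}.
\]
When $j$ labels a strand, $\alpha_j$ denotes the flux parameter of the component containing it. Thus $\Phi=\sum_{j=1}^N\alpha_j$. The sets $\{\alpha\in(0,1)^K:\ m<\Phi<m+1\}$, $0\le m\le N-1$, are the \emph{chambers}. The last one is the \emph{top chamber}.

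Outside the tube $|z|\le\eps$, the bundle $F_\alpha$ is the bundle of $\gamma$ with flux $2\pi\Phi$. We use a gauge which agrees there with a fixed singular gauge for $\gamma$. Set
\[
w(s,z)=\prod_{j=1}^N\big(\zb-\zb_j(s)\big)^{-\alpha_j}.
\]
This function has the multiplier $e^{2\pi i\alpha_j}$ around the $j$-th strand and the multiplier $1$ along the longitude $z=1$. Since the framing is zero, $w(s,z/\eps)$ is a section of $F_\alpha$ near the core.

\subsection{The effective operator on the core}\label{sec:eff}
Let all $\alpha_j\in(0,1)$. The antiholomorphic sections on the cross-section at $s$ which are square integrable over $\C$ form the space
\[
E_s=\{p(\zb)\,w(s,\cdot):\ p\text{ a polynomial},\ \deg p<\Phi-1\}.
\]
These are the Aharonov--Casher zero modes. They form a Hermitian vector bundle $E$ of rank $\lceil\Phi\rceil-1$ over $\R/\ell\Z$.

Let $\chi$ be a cutoff function equal to $1$ near $0$, and put
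\begin{equation}\label{eq:L}
v(s,z)=\sum_j z_j'(s)\,\chi\big(z-z_j(s)\big),\qquad \cL u=\partial_su+\partial_{\zb}(\bar vu).
\end{equation}
We take the support of $\chi$ so small that the summands have disjoint supports in the unit disc. On antiholomorphic sections, $\cL=\partial_s+v\partial_z+\bar v\partial_{\zb}+(\partial_{\zb}\bar v)$. The vector field in this expression annihilates $z-z_j(s)$ near the $j$-th strand. Hence $\cL$ maps smooth sections of $E$ to square integrable sections, and
\begin{equation}\label{eq:metric}
\frac{\d}{\d s}\cip{u}{u'}=\cip{\cL u}{u'}+\cip{u}{\cL u'} .
\end{equation}
Let $\nabla^Eu$ be the orthogonal projection of $\cL u$ onto $E_s$. This defines a unitary connection. It is unchanged if $v$ is modified on a compact set away from the strands, because $\partial_{\zb}$ of a section supported there is orthogonal to $E_s$. Let $U=U_\beta(\alpha)$ be its parallel transport from $s=0$ to $s=\ell$. The \emph{effective operator} is
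\[
H_{\beta,\alpha}=i\nabla^E+\frac\tau2,\quad\text{acting on antiperiodic sections of }E .
\]

\begin{proposition}[Spectrum and holonomy]\label{prop:spec}
A number $\lambda$ is an eigenvalue of $H_{\beta,\alpha}$ if and only if $-e^{i(\lambda\ell+\pi\Wr(\gamma))}$ is an eigenvalue of $U$. The multiplicities agree.
\end{proposition}

\begin{proof}
The solutions of the eigenvalue equation are the parallel sections multiplied by $\exp(-i\int_0^s(\lambda-\tau/2))$. Impose antiperiodicity and use \eqref{eq:twist}.
\end{proof}

The topological nature of $U$ in the top chamber is the observation of Kenneth and Avron \cite{KA}. We include a proof, since we also need the case $\Phi=N-1$.

\begin{proposition}[Topological holonomy]\label{prop:flat}
If $\Phi\ge N-1$, then $U$ is the monodromy along $\beta$ of a flat bundle over the space of configurations of the strands. If $\Phi>N-1$, then
\begin{equation}\label{eq:char}
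\det(t_0-U)\doteq\Delta_{\hat\beta\cup A}(t_1,\dots,t_K,t_0).
\end{equation}
\end{proposition}

\begin{proof}
For $u\in E_s$ the form $u\,\d\zb$ is closed. It has a class in the twisted cohomology $\mathsf H_s=H^1(\C\setminus\{z_j(s)\};F_\alpha)$. This space has dimension $N-1$, since the twisted cohomology vanishes in the other degrees. The spaces $\mathsf H_s$ carry the flat Gauss--Manin connection. We show that $u\mapsto[u\,\d\zb]$ is injective and intertwines the two connections.

Suppose that $u\,\d\zb=\d f$ for a section $f$. Then $f$ is antiholomorphic. Since $t_j\ne1$, it is $O(|z-z_j|^{1-\alpha_j})$ at $z_j$. Hence $f=k(\zb)\prod_j(\zb-\zb_j)^{1-\alpha_j}$ with $k$ entire. At infinity $u=O(|z|^{-1-c})$ for some $c>0$, so $f$ is bounded. The product grows like $|z|^{N-\Phi}$, and therefore $k=0$.

Now let $u=pw$ be a smooth section of $E$. Let $q$ be the polynomial of degree at most $N-1$ with $q(\zb_j)=-\zb_j'\,p(\zb_j)$ for all $j$, and put $f=qw$. The poles of $w^{-1}\partial_su$ and $w^{-1}\partial_{\zb}f$ are simple and have the same residues. Thus
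\[
u'=\partial_su-\partial_{\zb}f
\]
is a polynomial times $w$. At infinity $f$ is bounded and $\partial_{\zb}f=O(|z|^{N-2-\Phi})$. If $\Phi=N-1$, then $f$ is single-valued and antiholomorphic at infinity, and this improves to $O(|z|^{-2})$. In both cases $u'\in E_s$. We have
\[
\cL u=u'+\partial_{\zb}(f+\bar vu),\qquad f+\bar vu=O(|z-z_j|^{1-\alpha_j})\ \text{ at }z_j .
\]
By Stokes' theorem the last term of $\cL u$ is orthogonal to $E_s$: the boundary terms are $O(\rho^{2-2\alpha_j})$ on small circles of radius $\rho$, and $O(R^{-c})$ on large circles of radius $R$. Hence $\nabla^Eu=u'$. Since $u'\,\d\zb=\partial_s(u\,\d\zb)-\d f$ on the cross-section, $[u'\,\d\zb]$ is the Gauss--Manin derivative of $[u\,\d\zb]$. This holds along every path of configurations, and the first statement follows.

If $\Phi>N-1$, then $E_s\cong\mathsf H_s$ by dimension. The complement of $\hat\beta\cup A$ fibres over the circle, and $U$ is the monodromy on the twisted cohomology of the fibre, that is, the reduced coloured Burau map. An eigenvector with eigenvalue $t_0$ is a parallel family of classes with multiplier $t_0$ along the longitude, which is the positive meridian of $A$. The characteristic polynomial of this monodromy is the Alexander polynomial \cite[Theorem~1]{Mo}.
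\end{proof}

\subsection{Convergence properties}
As $\eps\to0$, some eigenfunctions converge and others concentrate on the core. The next definition keeps track of both kinds.

\begin{definition}\label{def:conv}
Let $\cD_n$ and $\cD$ be self-adjoint on $\cH$, and let $H$ be self-adjoint on a Hilbert space $\cH'$, all with compact resolvent. We write $\cD_n\to\cD\oplus H$ if there are operators $J_n:\cH'\to\cH$ such that $\norm{J_n^*J_n-1}\to0$, $J_n^*\to0$ strongly, and
\begin{equation}\label{eq:conv}
\norm{f(\cD_n)-f(\cD)-J_nf(H)J_n^*}\to0\quad\text{for all }f\in C_0(\R).
\end{equation}
\end{definition}

\begin{rem}\label{rem:conv}
If $X$ is compact, then $\norm{XJ_n}\to0$. This has three consequences.
\begin{enumerate}
\item The functions satisfying \eqref{eq:conv} form a closed $*$-algebra. It is therefore enough to check \eqref{eq:conv} for one resolvent.
\item The eigenvalues of $\cD_n$ converge, with multiplicities, to those of $\cD\oplus H$.
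\item Let $Q_n$ be bounded and self-adjoint, with $Q_n\to Q$ and $J_n^*Q_nJ_n\to Q'$ strongly. Then $\cD_n+Q_n\to(\cD+Q)\oplus(H+Q')$. To see this, expand the resolvent at a large imaginary point in a Neumann series and pass to the limit in each term.
\end{enumerate}
\end{rem}

The next two theorems are proved in Section~\ref{sec:proofs}. In a chamber we identify $E_s$ with $\C^m$ by the Gram--Schmidt orthonormalization of $w,\zb w,\dots,\zb^{m-1}w$.

\begin{theorem}[Convergence in a chamber]\label{thm:bulk}
Let $\eps_n\to0$ and $\alpha^n\to\alpha$, where $\alpha$ lies in a chamber. Then
\[
\cD_{L_{\eps_n},\alpha^n}\to\cD_{\gamma,\Phi}\oplus H_{\beta,\alpha}.
\]
One can take $J_n=J_{\eps_n,\alpha^n}$, where $J_{\eps,\alpha}$ is strongly continuous in $\alpha$ on the chamber.
\end{theorem}

On the walls of the chambers there are additional states. They concentrate on a single strand, or at scales between $\eps$ and $1$. We need them only for pure braids, that is, when every $z_j$ is $\ell$-periodic.

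\begin{theorem}[Convergence at the walls]\label{thm:wall}
Let $\beta$ be a pure braid with vanishing linking numbers. Let $\eps_n\to0$, and let $\alpha^n\in[0,1)^N$ converge to $\alpha\in[0,1]^N$. Let $\beta_I$ be the braid formed by the strands in $I=\{j:0<\alpha_j<1\}$. Then
\[
\cD_{L_{\eps_n},\alpha^n}\to\cD_{\gamma,\Phi}\oplus H,
\]
where $H$ has total rank $\lfloor\Phi\rfloor$ and is the direct sum of $H_{\beta_I,\alpha_I}$ and of copies of $i\partial_s+\tau/2$ acting on antiperiodic functions.

The same holds if the core is a link with vanishing linking numbers, each component of which carries such a braid. In that case $H$ is the direct sum over the components.
\end{theorem}

\begin{rem}\label{rem:fixed}
For the constant braid $N=1$, $z_1=0$, the link $L_\eps$ is the core itself. Theorem~\ref{thm:wall} then describes a fixed link. Each component with $\alpha_k^n\to1$ contributes one operator $i\partial_s+\tau/2$, which is the effective operator of \cite{PSS2}. The proof shows that $J_na$ is then a spin down spinor equal to $a(s)\zb^{-\alpha_k^n}$ times a fixed cutoff and a normalizing constant.
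\end{rem}

\subsection{Zero modes of thin braids}

\begin{proof}[Proof of Theorem~\ref{thm:alex}]
Combine Theorem~\ref{thm:bulk}, Remark~\ref{rem:conv}(2), and Propositions~\ref{prop:spec} and~\ref{prop:flat}. Since $U$ is unitary, the multiplicity of an eigenvalue of $U$ is its order as a root of \eqref{eq:char}.
\end{proof}

We recall the Torres formula \cite{Mo}, in which the product runs over the strands:
\begin{equation}\label{eq:torres}
\Delta_{\hat\beta\cup A}(t,1)\doteq\Big(\prod_{j=1}^Nt_j-1\Big)\cdot
\begin{cases}\Delta_{\hat\beta}(t),&K\ge2,\\ \Delta_{\hat\beta}(t)/(t-1),&K=1.\end{cases}
\end{equation}
If the core has odd writhe, \eqref{eq:alex} at $\lambda=0$ therefore reduces to $\Delta_{\hat\beta}(t)=0$. For a round core we obtain the following.

\begin{corollary}\label{cor:zero}
Let $\gamma$ be a great circle, and let $\Sigma$ be the set of $\alpha$ in the top chamber with $\Delta_{\hat\beta\cup A}(t,-1)=0$.
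\begin{enumerate}
\item On a compact subset of the top chamber which avoids $\Sigma$, there are no zero modes for small $\eps$.
\item Along a path in the top chamber with endpoints off $\Sigma$, the spectral flow equals, for small $\eps$, the net number of roots of $\Delta_{\hat\beta\cup A}(t,\cdot)$ which pass counterclockwise through $-1$.
\item The limiting spectra on any open subset of the top chamber determine the Alexander polynomials of $\hat\beta\cup A$ and of $\hat\beta$.
\end{enumerate}
\end{corollary}

\begin{proof}
Here $\ell=2\pi$, $\Wr(\gamma)=0$, and $\cD_{\gamma,\Phi}$ is invertible. This gives (1) and (2). After removing the spectrum of $\cD_{\gamma,\Phi}$, we know all roots of the monic polynomial $\det(t_0-U)$. Its coefficients are Laurent polynomials in $t$, so they are determined by their values on an open set. Now use \eqref{eq:char} and \eqref{eq:torres}.
\end{proof}

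\begin{rem}[Two strands]
Take a great circle and $z_1=-z_2=\frac14e^{ins/2}$, which gives the $(2,n)$ torus link. The period of $w\,\d\zb$ between the two strands is a constant times $(\zb_1-\zb_2)^{1-\Phi}$. Hence $U=e^{i\pi n(1-\Phi)}$, and $\Sigma$ is the set where $n(\Phi-1)$ is odd. For $n=2$ this is the segment $\alpha_1+\alpha_2=\frac32$ found in \cite{PSS2} for two Hopf fibres. For the trefoil it is the point $\alpha=\frac23$.
\end{rem}

\section{The index class on the torus of fluxes}

\subsection{Definition of the class}\label{sec:class}
Let $L$ be admissible. Choose a continuous function $g:\R\to[0,1]$ which is $0$ on $(-\infty,-\delta]$ and $1$ on $[\delta,\infty)$, and put
\[
W(\alpha)=\exp\big(2\pi i\,g(\cD_{L,\alpha})\big).
\]
By Section~\ref{sec:cont}, for small $\delta$ this is a norm continuous map from $\T^K$ to the unitaries which differ from $1$ by a compact operator. That group is homotopy equivalent to $\mathbf U(\infty)$. Hence $W$ defines a class in $K^1(\T^K)$, and $c(L)$ is its Chern character. The value of $c(L)$ on a loop is the winding number of $\det W$, which is the spectral flow.

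Linear interpolation shows that the class does not depend on $g$. It is also unchanged under conjugation by a strongly continuous family of unitaries, because the unitary group of $\cH$ is contractible in the strong topology. In particular it does not depend on the gauge. If there are no zero modes, then by compactness $W\equiv1$ for small $\delta$. Thus
\begin{equation}\label{eq:force}
c(L)\ne0\quad\Longrightarrow\quad\ker\cD_{L,\alpha}\ne\{0\}\ \text{ for some }\alpha .
\end{equation}

\subsection{The unlink and the Borromean rings}
Let the core be a great circle with a parallel framing, so that $\ell=2\pi$ and $\tau=0$. If $\beta$ is pure with vanishing linking numbers, the writhes of the components of $L_\eps$ tend to $0$. Hence $L_\eps$ is admissible for small $\eps$.

\begin{proposition}\label{prop:model}
For small $\eps$ the following holds.
\begin{enumerate}
\item If $\beta$ is a constant braid, so that $L_\eps$ is an unlink, then $c(L_\eps)=0$.
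\item If $\beta$ represents the braid $(\sigma_1\sigma_2^{-1})^3$ in the Artin generators, so that $L_\eps$ is the Borromean link, then $c(L_\eps)=\pm x_1x_2x_3$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) All holonomies are trivial. For every $\alpha\in[0,1]^N$, the operator $H$ of Theorem~\ref{thm:wall} therefore has its spectrum in $\Z+\frac12$. As $\cD_{\gamma,\Phi}$ is invertible, there can be no sequence of zero modes with $\eps_n\to0$. Now use \eqref{eq:force}.

(2) We proceed in three steps. Note that $\beta$ lies in the commutator subgroup of the pure braid group, because its linking numbers vanish.

\emph{Step 1: the walls.} Let $\alpha\in[0,1]^3$ lie in no chamber. We claim that the bundle $E$ of $\beta_I$ has trivial holonomy. If it is non-zero, there are two cases. Either $\beta_I$ has two strands and their total flux parameter exceeds $1$, or it has three strands and $\Phi=2$. In both cases $E$ has rank one and Proposition~\ref{prop:flat} applies. In the first case $\beta_I$ is isotopic to the trivial braid. In the second it is a product of commutators. The claim follows.

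So the operator $H$ of Theorem~\ref{thm:wall} has its spectrum in $\Z+\frac12$ at every point of the walls. Arguing by contradiction, we find $\delta_0,\eps_0>0$ and an open neighbourhood $\cN$ of the walls in $[0,1]^3$ such that $\cD_{L_\eps,\alpha}$ has no spectrum in $[-\delta_0,\delta_0]$ for $\alpha\in\cN\cap[0,1)^3$ and $\eps<\eps_0$. Choose $\delta<\min(\delta_0,\frac12)$ so small that $\cD_{\gamma,\Phi}$ has no spectrum in $[-\delta,\delta]$ for $\alpha\notin\cN$.

With this $\delta$ we have $W=1$ on $\cN$, and $W$ is continuous in the open cube. Each of the three chambers is an open ball. Hence $c(L_\eps)$ is $x_1x_2x_3$ times a sum of three elements of $\pi_3(\mathbf U(\infty))=\Z$, one for each chamber.

\emph{Step 2: reduction to the holonomy.} Define a map $G:\S^1\to\S^1$ of degree one by
\[
G(-e^{2\pi i\lambda})=e^{2\pi ig(\lambda)},\qquad|\lambda|\le\tfrac12 .
\]
Choose a continuous function $\varrho:\S^1\to\R$ with $\varrho(-e^{2\pi i\lambda})=\lambda$ for $|\lambda|\le\delta$. Let $P_s$ be the parallel transport in $E$ from $0$ to $s$. In the $m$-th chamber put
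\[
(\Gamma_\alpha e)(s)=(2\pi)^{-1/2}P_s\,e^{-is\varrho(U)}e,\qquad e\in E_0=\C^m,\quad 0\le s<2\pi .
\]
This is an isometry into $L^2$ which is continuous in $\alpha$. For $|\lambda|\le\delta$ it maps $\ker(U+e^{2\pi i\lambda})$ onto $\ker(H_{\beta,\alpha}-\lambda)$. Therefore
\[
e^{2\pi ig(H_{\beta,\alpha})}-1=\Gamma_\alpha(G(U)-1)\Gamma_\alpha^* .
\]
Fix a compact convex subset of the chamber whose boundary and complement lie in $\cN$. On it, let $\iota_\alpha$ be the isometric part of $J_{\eps,\alpha}\Gamma_\alpha$. By Theorem~\ref{thm:bulk},
\[
\norm{W(\alpha)-1-\iota_\alpha(G(U)-1)\iota_\alpha^*}\to0
\]
uniformly on this subset as $\eps\to0$. The same theorem shows that $G(U)=1$ on $\cN$. For small $\eps$, the maps $W$ and $1+\iota(G(U)-1)\iota^*$ are thus homotopic relative to the boundary. By convexity, $\iota$ is homotopic to a constant. So the contribution of the chamber is the class of $G(U)$ in $\pi_3(\mathbf U(m))$. This group is trivial for $m=0$ and $m=1$.

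\emph{Step 3: the top chamber.} Here $m=2$. Put $\theta_j=1-\alpha_j$ for $j\le3$, and $\theta_4=1-\theta_1-\theta_2-\theta_3$. The chamber is the open simplex on which all four $\theta_j$ are positive. The matrix $U$ is smooth in $\alpha$, as one sees by differentiating the integrals that define $\nabla^E$. Since $\beta$ is a product of commutators, $U\in\mathbf{SU}(2)$, and so $\det(1-U)=2-\tr U\ge0$. The Borromean rings have the Alexander polynomial $(t_1-1)(t_2-1)(t_3-1)$. Taking absolute values in \eqref{eq:char} and \eqref{eq:torres}, we get
\begin{equation}\label{eq:trace}
\tr U=2-16\prod_{j=1}^4\sin(\pi\theta_j).
\end{equation}
In particular $U\to1$ at the boundary of the simplex. Since $G$ is homotopic to the identity through maps fixing $1$, the maps $G(U)$ and $U$ have the same class. This class is the degree of $U$ as a map between three-spheres.

The function $\sum_j\log\sin(\pi\theta_j)$ has negative definite Hessian on the simplex. Its maximum is at $\theta_*=(\frac14,\frac14,\frac14,\frac14)$, where $\tr U=-2$. Hence $\theta_*$ is the only preimage of $-1$, and $2+\tr U$ has a non-degenerate minimum there. Near $\theta_*$ write $U=-\exp(i\,X\cdot\sigma)$ with $X\in\R^3$ and $X(\theta_*)=0$. Then $2+\tr U=|X|^2+O(|X|^4)$, so the differential of $X$ at $\theta_*$ is invertible. The degree is $\pm1$.
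\end{proof}

\subsection{Change of the class under isotopies and local moves}

\begin{lemma}[Isotopies]\label{lem:isotopy}
Let $L_0$ and $L_1$ be isotopic admissible links. Assume that the writhes of corresponding components lie in the same interval of $\R\setminus(2\Z+1)$. Then $c(L_0)=c(L_1)$.
\end{lemma}

\begin{proof}
By Appendix~\ref{app}, there is an isotopy through admissible links. By Section~\ref{sec:cont} it induces a homotopy of the maps $W$.
\end{proof}

Next we change a link inside a ball. Let $B\subset B'$ be the images of two concentric round balls under a diffeomorphism of $\S^3$. We call $B'\setminus B$ the \emph{shell}. Let $L,L'$ be links with $K$ components and $\Lambda,\Lambda'$ links with $p$ components, such that
\begin{equation}\label{eq:move}
L=L'\ \text{ and }\ \Lambda=\Lambda'\ \text{ outside }B,\qquad L=\Lambda\ \text{ and }\ L'=\Lambda'\ \text{ in }B'.
\end{equation}
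We assume that each component $\Lambda_a$ or $\Lambda_a'$ meets $B'$ in a single arc which crosses the shell radially twice, and that $\Lambda_a$ and $\Lambda_a'$ agree outside $B$. Let $k(a)$ be the index of the component of $L$ which contains the $a$-th arc. Define $\kappa:\T^K\to\T^p$ by $\kappa(\alpha)_a=\alpha_{k(a)}$.

\begin{lemma}[Local moves]\label{lem:excision}
Assume that the four links are admissible, and that $\Wr(\Lambda_a')\equiv\Wr(\Lambda_a)\bmod2$ for all $a$. Then
\[
c(L')-c(L)=\kappa^*\big(c(\Lambda')-c(\Lambda)\big).
\]
\end{lemma}

The proof uses the rotation familiar from relative index theorems \cite{GL,Bu}. Here the rotation also acts on the collapsing states, and the condition on the writhes keeps their energies away from zero.

\begin{proof}
\emph{The rotation.} The bundles of all four links are associated with $\Z^K$-coverings, where a meridian of $\Lambda_a$ or $\Lambda'_a$ acts like one of $\gamma_{k(a)}$. In $B'$, outside $B$, and in the shell, the first homology of each link complement is generated by meridians. We can therefore construct the four coverings by gluing two inner and two outer pieces along one fixed covering of the shell. This identifies the bundles over the regions in \eqref{eq:move}, compatibly on the shell, and continuously in $\alpha\in\T^K$.

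Let $\vartheta$ be a smooth function which equals $\pi/2$ near $B$ and has compact support in the interior of $B'$. Put
\[
\bj=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad R=e^{\vartheta\bj},\qquad Q=-i\sigma(\d\vartheta)\,\bj .
\]
The operator $R$ exchanges the two summands in $B$ and is the identity outside $B'$. By \eqref{eq:move}, it is a unitary from pairs of spinors for $(L,\Lambda')$ to pairs of spinors for $(L',\Lambda)$. It preserves the condition \eqref{eq:dom}. In fixed gauges, $R$ and $Q$ are strongly continuous in $\alpha$. Define
\[
\cD_t(\alpha)=\big(\cD_{L,\alpha}\oplus\cD_{\Lambda',\kappa(\alpha)}\big)+tQ,\qquad0\le t\le1 .
\]
Then $\cD_1=R^*(\cD_{L',\alpha}\oplus\cD_{\Lambda,\kappa(\alpha)})R$. It remains to show that $\exp(2\pi ig(\cD_t(\alpha)))$ is norm continuous on $[0,1]\times\T^K$ for small $\delta$. Comparing $t=0$ and $t=1$ then gives $c(L)+\kappa^*c(\Lambda')=c(L')+\kappa^*c(\Lambda)$.

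\emph{The collapsing states.} Give $L$, $\Lambda$ and $\Lambda'$ zero framings which agree on common arcs. This is possible: choose the framing in $B'$ for $L$ and $\Lambda$, extend it outside $B'$ to a zero framing of each, and then choose the framing of $\Lambda'$ in $B$.

Let $t_n\to t$, and let $\alpha^n\in[0,1)^K$ converge to $\alpha\in[0,1]^K$. We apply Theorem~\ref{thm:wall} to $L$ and $\Lambda'$ as in Remark~\ref{rem:fixed}. On the link, the spin down diagonal entry of $\sigma(\d\vartheta)$ is $-\vartheta'(s)$. Hence $J_n^*QJ_n\to i\vartheta'\bj$, and Remark~\ref{rem:conv}(3) gives
\begin{equation}\label{eq:Ht}
\cD_{t_n}(\alpha^n)\to\cD_t(\alpha)\oplus H_t,\qquad H_t=i\partial_s+\frac\tau2+it\vartheta'\bj .
\end{equation}
The operator $H_t$ lives on those components of $L$ and $\Lambda'$ whose flux parameter tends to $1$. Its last term couples $L$ and $\Lambda'$ along their common arcs in the shell. It acts on the coefficient of the spin down section $\zb^{-\alpha_k^n}$, which we take to be the same for both links on each such arc. Continuation of this section along an arc depends only on the framed arc and on the bundle near it.

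\emph{They have no zero mode.} Consider the equation $H_ta=0$ along the $a$-th arcs of $L$ and $\Lambda'$ in $B'$. Its solution operator from the entrance to the exit of $B'$ is, up to a scalar independent of $t$,
\begin{equation}\label{eq:transport}
e^{t\pi\bj/2}\begin{pmatrix}\phi_a&0\\0&\phi_a'\end{pmatrix}e^{-t\pi\bj/2}.
\end{equation}
Here $\phi_a$ and $\phi_a'$ are the solution operators of $i\partial_s+\tau/2$ across $B$, along $\Lambda_a$ and $\Lambda_a'$ respectively. Around the whole of $\Lambda_a$, this solution operator is $-e^{-i\pi\Wr(\Lambda_a)}$. This follows from \eqref{eq:twist}, the antiperiodicity, and the vanishing of the linking numbers. By assumption we get the same number for $\Lambda'_a$. The two knots agree outside $B$, and hence $\phi_a=\phi_a'$.

So \eqref{eq:transport} does not depend on $t$, and $\dim\ker H_t=\dim\ker H_0$. The latter is zero, because $L$ and $\Lambda'$ are admissible. The operators $H_t$ are ordinary differential operators depending continuously on $t$ and on $\alpha$ in the compact faces $\{\alpha_k=1\}$. Hence there is a $\delta>0$ such that none of them has spectrum in $[-\delta,\delta]$. For this $\delta$, \eqref{eq:Ht} gives the required norm continuity.
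\end{proof}

\subsection{Proof of Theorem~\ref{thm:milnor}}
Let $c'(L)$ be the part of $c(L)$ of degree greater than one, and put
\[
M(L)=\sum_{i<j<k}\bar\mu_L(ijk)\,x_ix_jx_k .
\]

We first show that $c'(L)$ depends only on the link type. By Appendix~\ref{app}, we can change the writhe of one component by exactly $\pm2$ by coiling a short arc inside a ball $B$. Close the original arc up to an admissible knot $\Lambda$. The same coil changes the writhe of $\Lambda$ by the same amount. So Lemma~\ref{lem:excision} applies with $p=1$. The change of $c(L)$ is pulled back from a circle, and $c'(L)$ is unchanged. Together with Lemma~\ref{lem:isotopy}, this proves the claim.

There are two isotopy types of ordered oriented Borromean rings. They have $\bar\mu(123)=\pm1$, and a transposition of the labels exchanges them. A transposition also changes the sign of $x_1x_2x_3$. By Proposition~\ref{prop:model}, there is thus a fixed sign $\varsigma$ with $c'=\varsigma M$ for all Borromean rings. For unlinks, $c'=M=0$.

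By the theorem of Matveev \cite{Ma} and Murakami--Nakanishi \cite{MN}, every link with vanishing linking numbers is obtained from the unlink by isotopies and finitely many $\Delta$-moves. A $\Delta$-move is a band sum with the Borromean rings. In other words, it is a replacement \eqref{eq:move} in which $\Lambda$ is the three-component unlink and $\Lambda'$ is a Borromean link. It preserves linking numbers, and
\begin{equation}\label{eq:mu}
M(L')-M(L)=\kappa^*M(\Lambda').
\end{equation}
If the three arcs lie on distinct components, \eqref{eq:mu} is the additivity of triple linking numbers under band sums \cite{Co}. Otherwise the move is a link homotopy, and both sides vanish.

We may choose the representatives so that Lemma~\ref{lem:excision} applies. Coil the arcs of $\Lambda'$ in $B$ until $\Wr(\Lambda_a')=\Wr(\Lambda_a)$. Then coil $L$ and $\Lambda$ slightly outside $B'$ to make all four links admissible. The lemma gives
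\[
c'(L')-c'(L)=\kappa^*c'(\Lambda')=\varsigma\,\kappa^*M(\Lambda')=\varsigma\big(M(L')-M(L)\big).
\]
By induction on the number of moves, $c'=\varsigma M$ for all admissible links. The statement on zero modes follows from \eqref{eq:force}.\qed

\begin{rem}[Open question]
Theorem~\ref{thm:milnor} shows that, for admissible links, the spectral flows and the triple linking numbers are the only $K$-theoretic obstructions to the absence of zero modes. We do not know whether every link type with vanishing linking numbers and triple linking numbers has a realization which is free of zero modes for all fluxes.
\end{rem}

\section{Proofs of Theorems~\ref{thm:bulk} \& \ref{thm:wall}}\label{sec:proofs}

\subsection{Description of the proof}
We prove both theorems together, in five steps.

{\bf Step 1 (Section~\ref{sec:frames}):} We construct an almost orthonormal frame for the states which concentrate on the core. This is the only step in which the two theorems differ.

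{\bf Step 2 (Section~\ref{sec:geom}):} We write $D$ in a frame and in coordinates adapted to $L_\eps$.

{\bf Step 3 (Section~\ref{sec:apriori}):} We prove an elliptic estimate which is uniform in $\eps$ and $\alpha$.

{\bf Step 4 (Section~\ref{sec:compact}):} We split a sequence of bounded graph norm into a convergent part and a combination of the states of Step 1.

{\bf Step 5 (Section~\ref{sec:limit}):} We identify the equations satisfied by the two parts.

We write the proof for a connected core. If there are several components, each step is carried out in each of the disjoint tubes around them. The linking numbers of the core vanish, so $w$ is still a section of $F_\alpha$ in each tube.

We write $\eps=\eps_n$ and $\cD_n=\cD_{L_{\eps_n},\alpha^n}$. The weight $w_n$ and the sum $\Phi_n$ are formed with $\alpha^n$, whereas $\Phi$ is formed with the limit $\alpha$. Put
\[
m=\lfloor\Phi\rfloor,\qquad I_1=\{j:\alpha_j=1\},\qquad\cF_n(s)=\{p(\zb)\,w_n(s,\cdot):\ \deg p<m\}.
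\]
We fix a small radius $r_0$. The norm and inner product of $L^2(\{|z|<r_0/\eps_n\})$ carry the index $n$. Constants $c,C>0$ and error terms are uniform in $n$ and $s$.

\subsection{The concentrating states}\label{sec:frames}

\begin{lemma}\label{lem:frames}
There are smooth periodic sections $u_1^n,\dots,u_m^n$ of $\cF_n$ such that, uniformly in $s$,
\begin{equation}\label{eq:frames}
\cip{u_j^n}{u_k^n}_n\to\delta_{jk},\qquad\norm{\cL u_k^n}_n\le C,\qquad\cip{u_j^n}{\cL u_k^n}_n\to\omega_{jk}(s),
\end{equation}
and $H=i(\partial_s+\omega)+\tau/2$ is the effective operator of Theorem~\ref{thm:bulk} or Theorem~\ref{thm:wall}.
\end{lemma}

\begin{proof}
For Theorem~\ref{thm:bulk}, take the Gram--Schmidt frame of $E$ at $\alpha^n$. As $m<\Phi$ and all $\alpha_j<1$, \eqref{eq:frames} follows by dominated convergence.

For Theorem~\ref{thm:wall}, put $\Phi_I=\sum_{j\in I}\alpha_j$, so that $m=|I_1|+\lfloor\Phi_I\rfloor$, and let
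\[
\tilde w=w_n\prod_{j\in I_1}(\zb-\zb_j).
\]
The exponents of $\tilde w$ converge to those of the weight $w_I$ of $\beta_I$. Let $(p_kw_I)_k$ be a periodic orthonormal frame of the bundle $E$ of $\beta_I$. We take the sections $p_k\tilde w$ as the first members of our frame. By dominated convergence they satisfy \eqref{eq:frames} among themselves, and the limit is the connection matrix of $E$.

They are completed to a basis of $\cF_n$ by the sections
\[
h_j=\frac{\tilde w}{c_j(s)(\zb-\zb_j)},\qquad c_j=\prod_{i\in I}(\zb_j-\zb_i)^{-\alpha_i},\qquad j\in I_1,
\]
together with $h_0=\zb^{\Phi_I-1}\tilde w$ if $\Phi_I$ is a positive integer. The $c_j$ are periodic because the linking numbers vanish. Put $\theta_j=1-\alpha_j^n$ for $j\in I_1$, so that $\theta_j\to0^+$. These sections behave as follows.

Near the strand $j\in I_1$, the section $h_j$ is $(\zb-\zb_j)^{\theta_j-1}$ times a smooth factor. By the choice of $c_j$, the value of this factor at $z_j(s)$ has modulus tending to $1$ and $s$-derivative tending to $0$. For $i\neq j$, the sections $h_i$ and $\cL h_i$ are bounded there. On the rest of the unit disc all $h_j$ and $\cL h_j$ are bounded in $L^2$.

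For $|z|\ge1$, the section $h_0$ is of size $|z|^{m-1-\Phi_n}$, and $\Phi_n\to m$ when $h_0$ is present. Its squared norm is then comparable to
\[
\Theta_n=\int_1^{r_0/\eps_n}\rho^{2(m-\Phi_n)-1}\,\d\rho\to\infty .
\]
For $j\in I_1$ we have $h_j=O(|z|^{-1-\Phi_I+o(1)})$. All $\cL h_j$, including $\cL h_0$, are $O(|z|^{-1-c})$. Indeed, differentiating the factors $\zb-\zb_i(s)$ in $s$ gains one power of $|z|$, and $c_j\equiv1$ if $\Phi_I=0$.

Consequently, if $h=\sum a_jh_j$ has constant coefficients,
\begin{align*}
\norm h_n^2&\ge c\Big(\Theta_n|a_0|^2+\sum_{j\in I_1}\frac{|a_j|^2}{\theta_j}\Big)-C|a|^2,\\
\norm{\cL h}_n^2&\le o(1)\sum_{j\in I_1}\frac{|a_j|^2}{\theta_j}+C|a|^2 .
\end{align*}
Hence $|a|\le o(1)\norm h_n$ and $\norm{\cL h}_n\le o(1)\norm h_n$. Choose a basis of such sections $h$ which is orthonormal at $s=0$. By \eqref{eq:metric}, which also holds for $\cip\cdot\cdot_n$, and Gr\"onwall's inequality, its Gram matrix tends to the identity for all $s$. Its image under $\cL$ tends to zero. Its coefficients $a$ tend to zero, so these sections tend to zero locally uniformly away from the strands. They are therefore asymptotically orthogonal to $p_k\tilde w$ and $\cL(p_k\tilde w)$, which have square integrable majorants independent of $n$. Thus $\omega$ is the direct sum of the connection matrix of $E$ and a zero block.
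\end{proof}

\begin{lemma}\label{lem:conc}
For every fixed $\rho\in(0,r_0)$, the $L^2$-norms of $u_k^n$ and $\cL u_k^n$ over $\{\rho/\eps<|z|<r_0/\eps\}$ tend to zero uniformly in $s$.
\end{lemma}

\begin{proof}
For $|z|\ge1$, each of these sections has an expansion $u=\sum_{l\ge0}b_l\zb^{m-1-\Phi_n-l}$. Put $\eta=2(m-\Phi_n)_+$, so that $\eta\to0$. Then $t^{2-\eta}\int|u(te^{i\theta})|^2\,\d\theta$ is non-increasing in $t\ge1$. The squared norm in question is thus at most
\[
\norm u_n^2\;\int_\rho^{r_0}t^{\eta-1}\,\d t\Big/\int_\eps^\rho t^{\eta-1}\,\d t ,
\]
and the denominator tends to infinity.
\end{proof}

\subsection{An adapted frame}\label{sec:geom}
From now on $z$ is the unscaled coordinate. Put
\[
V(s,z)=\eps v(s,z/\eps),\quad Y=\partial_s+V\partial_z+\bar V\partial_{\zb},\quad r=|z|+\eps,\quad d=\min_j|z-\eps z_j(s)| .
\]
The field $Y$ is tangent to $L_\eps$. The function $V$ is $O(\eps)$ and has bounded first derivatives, and $d$ is comparable to the distance from $L_\eps$.

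\begin{lemma}\label{lem:geom}
On $\{|z|<2r_0\}$ there is a positive orthonormal frame $(e_1,e_2,e_3)$ with uniformly bounded first derivatives, such that $e_3$ is the unit tangent on $L_\eps$ and $e_3=\partial_s/|\partial_s|$ for $|z|\ge\eps$. In its spin frame $(\xi_+,\xi_-)$, with $e_\pm=e_1\pm ie_2$,
\begin{equation}\label{eq:Dadapt}
D=-i\begin{pmatrix}e_3&e_-\\e_+&-e_3\end{pmatrix}+\tilde Z,\qquad\tilde Z=O(1),\qquad\tilde Z_{22}=i\partial_{\zb}\bar V+\frac\tau2+O(r).
\end{equation}
There is a change of the coordinate $z$, fixing the strands and the region $|z|\ge\eps$, after which \eqref{eq:Dadapt} still holds, $\vol=(1+O(r))\,\d s\,\d x\,\d y$, and
\begin{equation}\label{eq:fields}
\begin{aligned}
e_3&=(1+O(r))\,Y+O(\eps^2d)\,\partial_z+O(\eps^2d)\,\partial_{\zb},\\
e_-&=(2+O(r))\,\partial_z+O(d)\,\partial_{\zb}+O(r)\,Y .
\end{aligned}
\end{equation}
Here $V$ and $Y$ are given by the same formulas in the new coordinate.
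\end{lemma}

\begin{proof}
We write $\cO_k$ for a smooth function of $(s,z,V)$, independent of $\eps$, which vanishes to order $k$ at $z=V=0$. After substituting $V=V(s,z)$, it is $O(r^k)$ and its first derivatives are $O(r^{k-1})$.

Let $e_3=Y/|Y|$ and $b=V+i\tau z$. By \eqref{eq:fermi},
\[
e_3=\bT+(\operatorname{Re}b)\,\bS+(\operatorname{Im}b)\,\bN+\cO_2 .
\]
Let $e_1,e_2$ be the images of $\bS,\bN$ under the smallest rotation taking $\bT$ to $e_3$. The new spin frame is the old one multiplied by
\[
\begin{pmatrix}1&-\bar b/2\\ b/2&1\end{pmatrix}+\cO_2 .
\]
We conjugate \eqref{eq:Dref} with this matrix. The term of order zero is bounded, and its lower right entry is $-\tau/2+i\partial_{\zb}\bar b+O(r)$. Since $i\partial_{\zb}\bar b=i\partial_{\zb}\bar V+\tau$, this is \eqref{eq:Dadapt}.

Next, $e_-=2\partial_z-\bar b\,\bT+\cO_2$. In the basis $\partial_z,\partial_{\zb},Y$ this reads
\[
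e_-=(2+\cO_2)(\partial_z+\nu\,\partial_{\zb})+\cO_1Y,\qquad\nu=\cO_2 .
\]
Let $\nu_j(s)$ be the value of $\nu$ on the $j$-th strand. Both $\nu_j$ and $\nu_j'$ are $O(\eps^2)$. Define the new coordinate $\zeta$ by
\[
\bar\zeta=\zb-\sum_j\nu_j(s)\,(z-\eps z_j)\,\chi\Big(\frac{z-\eps z_j}\eps\Big).
\]
Then $\zeta-z$ and $Y(\zeta-z)$ are $O(\eps^2d)$, and the transversal derivatives of $\zeta-z$ are $O(\eps^2)$. This gives the formulas for $\vol$ and $e_3$. It also shows that $\partial_{\zb}\bar V$ changes only by $O(\eps^2)$. Where the $j$-th cutoff is identically $1$, we have $(\partial_z+\nu\partial_{\zb})\bar\zeta=\nu-\nu_j=O(d)$. Away from these regions $d\ge cr$, and the same quantity is $O(r^2)=O(d)$. This gives the formula for $e_-$.
\end{proof}

We use the new coordinate from now on, and call it $z$ again. Let $\chi_0$ be a cutoff equal to $1$ near $0$ and supported in $\{|z|\le r_0/2\}$. For antiperiodic $a\in L^2([0,\ell];\C^m)$ we define
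\begin{equation}\label{eq:J}
J_na=\sum_{k=1}^ma_k(s)\,\varphi_k\,\xi_-,\qquad\varphi_k(s,z)=\chi_0(z)\,\eps^{-1}u_k^n(s,z/\eps).
\end{equation}
By Lemma~\ref{lem:conc}, the $\varphi_k$ concentrate at $z=0$. In particular, factors $O(r)$ are negligible against them. Hence $\norm{J_n^*J_n-1}\to0$ and $J_n^*\to0$ strongly. In a chamber, \eqref{eq:J} is strongly continuous in the fluxes for fixed $\eps$.

\subsection{The uniform estimate}\label{sec:apriori}

\begin{lemma}\label{lem:apriori}
Let $\psi\in\dom\cD_n$ have the components $\psi_\pm$ in the frame $\xi_\pm$. With the norms on the left taken over the tube $\{|z|<r_0\}$,
\[
\norm{\nabla\psi_+}+\norm{Y\psi_-}+\norm{\partial_z\psi_-}\le C\big(\norm\psi+\norm{D\psi}\big).
\]
\end{lemma}

\begin{proof}
After multiplication by a fixed cutoff, we may assume that $\psi$ is supported in $\{|z|<2r_0\}$. By \eqref{eq:dom} with $\boldsymbol n=e_3$, we have $\psi_+\in H^1$. Then \eqref{eq:Dadapt} shows that $e_-\psi_-$ and $e_3\psi_-$ are square integrable, and that
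\begin{equation}\label{eq:square}
\norm{e_3\psi_++e_-\psi_-}^2+\norm{e_+\psi_+-e_3\psi_-}^2\le C\big(\norm\psi+\norm{D\psi}\big)^2 .
\end{equation}
Let $X_1,X_2$ be complex vector fields and let $f$ be a smooth section with compact support away from the link. Since $F_\alpha$ is flat, integration by parts gives, for every section $h\in H^1_{\mathrm{loc}}$,
\begin{equation}\label{eq:null}
\int\big(X_1\bar f\,X_2h-X_2\bar f\,X_1h\big)=\int h\,\big([X_1,X_2]+(\dv X_1)X_2-(\dv X_2)X_1\big)\bar f .
\end{equation}
For fields of our frame, the right side is at most $C\norm h\,\norm{\nabla f}$.

The mixed terms in \eqref{eq:square} are twice the real part of the left side of \eqref{eq:null}, with $X_1=e_3$, $X_2=e_-$, $f=\psi_+$ and $h=\psi_-$. The identity extends to $f=\psi_+$ by density, because $h$, $X_1h$ and $X_2h$ are in $L^2$. In the same way, \eqref{eq:null} with $X_1=e_1$, $X_2=e_2$ and $f=h=\psi_+$ controls the difference between $\norm{e_+\psi_+}^2$ and $\norm{e_1\psi_+}^2+\norm{e_2\psi_+}^2$. Hence
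\[
\norm{\nabla\psi_+}^2+\norm{e_-\psi_-}^2+\norm{e_3\psi_-}^2\le C\big(\norm\psi+\norm{D\psi}\big)^2+C\norm\psi\,\norm{\nabla\psi_+},
\]
and the last term can be absorbed. Finally, \eqref{eq:fields} and \eqref{eq:cacc} give the bound first for $Y\psi_-$ and then for $\partial_z\psi_-$.
\end{proof}

\subsection{Compactness}\label{sec:compact}

\begin{lemma}\label{lem:compact}
Let $\psi_n\in\dom\cD_n$ with $\norm{\psi_n}+\norm{\cD_n\psi_n}\le C$. Then there are $\psi\in\dom\cD_{\gamma,\Phi}$ and $a\in L^2([0,\ell];\C^m)$ such that, along a subsequence,
\[
\norm{\psi_n-\psi-J_na}\to0,\qquad\cD_n\psi_n\rightharpoonup\cD_{\gamma,\Phi}\psi .
\]
\end{lemma}

\begin{proof}
\emph{Away from the core.} The phase jumps $e^{2\pi i\Phi_n}$ converge. By interior elliptic regularity and Rellich's theorem, a subsequence converges to some $\psi$, weakly in $\cH$ and strongly on compact subsets of $\S^3\setminus\gamma$. Moreover $\cD_n\psi_n\rightharpoonup D\psi$. By Lemma~\ref{lem:apriori}, the limit satisfies \eqref{eq:dom} with $\boldsymbol n=\partial_s/|\partial_s|$. Hence $\psi\in\dom\cD_{\gamma,\Phi}$. By the diamagnetic and Sobolev inequalities, $\psi_{n,+}$ is bounded in $L^6$. So it does not concentrate on the core.

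\emph{The coefficients.} Write $h=\psi_{n,-}$ and define
\[
a_{n,k}(s)=\int\overline{\varphi_k}\,h\,\d x\,\d y .
\]
The field $Y$ moves neighbourhoods of the strands rigidly, so there are no boundary terms at the strands, and
\[
a_{n,k}'=\int\big(Y+\partial_zV+\partial_{\zb}\bar V\big)\big(\overline{\varphi_k}\,h\big)\,\d x\,\d y .
\]
By \eqref{eq:frames} and Lemma~\ref{lem:apriori}, the sequence $a_n$ is bounded in $H^1$. We pass to a subsequence with $a_n\to a$ in $L^2$.

\emph{Near the core.} Fix a small $\rho$, let $B_\rho$ be the disc $\{|z|<\rho\}$ in the cross-section at $s$, and let $n$ be so large that $\eps<\rho^2$. We regard $\cF_n(s)$ as a space of sections in the unscaled coordinate, with weight $w^\eps=\prod_j(\zb-\eps\zb_j)^{-\alpha_j^n}$. We claim that, for almost every $s$,
\begin{equation}\label{eq:dist}
\dist_{L^2(B_{\rho^2})}\big(h,\cF_n(s)\big)\le C\rho\,\norm{\partial_zh}_{L^2(B_\rho)}+C\rho^c\,\norm h_{L^2(B_\rho)} .
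\end{equation}

Let $h^{\mathrm a}$ be the orthogonal projection of $h$ onto the antiholomorphic sections in $L^2(B_\rho)$. The orthogonal complement of these is the closure of the set of sections $\partial_{\zb}f$, with $f$ smooth and compactly supported in the punctured disc. For such $f$, the diamagnetic and Poincar\'e inequalities give $\norm f\le C\rho\norm{\nabla f}=2C\rho\norm{\partial_{\zb}f}$. Since $|\cip{\partial_{\zb}f}h|=|\cip f{\partial_zh}|$, it follows that
\[
\norm{h-h^{\mathrm a}}_{L^2(B_\rho)}\le C\rho\,\norm{\partial_zh}_{L^2(B_\rho)} .
\]

As $0\le\alpha_j^n<1$, square integrability implies $h^{\mathrm a}=f(\zb)\,w^\eps$ with $f$ holomorphic on the whole disc. Consider the polynomial of degree $m$
\[
q(\zb)=\zb^{\,m-|I_1|}\prod_{j\in I_1}(\zb-\eps\zb_j),
\]
and divide: $f=p+qk$ with $\deg p<m$. The quotient $k$ is the Cauchy integral of $f/q$ over the circle of radius $\rho/2$. On that circle $|h^{\mathrm a}|\le C\rho^{-1}\norm h_{L^2(B_\rho)}$, by the mean value property. Thus
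\[
|k|\le C\rho^{\Phi_n-m-1}\norm h_{L^2(B_\rho)}\quad\text{on }B_{\rho/4}.
\]
The exponents of $qw^\eps$ at the strands are at least $-1+c$, and $1+m-\Phi_n\ge c$. By scaling, $\norm{qw^\eps}_{L^2(B_{\rho^2})}\le C\rho^{2(1+m-\Phi_n)}$. Therefore
\[
\norm{h^{\mathrm a}-pw^\eps}_{L^2(B_{\rho^2})}\le C\rho^{1+m-\Phi_n}\norm h_{L^2(B_\rho)},
\]
which proves \eqref{eq:dist}.

On $B_{\rho^2}$ the $\varphi_k$ form a basis of $\cF_n(s)$. By Lemmas~\ref{lem:frames} and~\ref{lem:conc} this basis is asymptotically orthonormal, and its norm outside $B_{\rho^2}$ tends to zero. So $\sum_ka_{n,k}\varphi_k$ is the best approximation in \eqref{eq:dist}, up to $o(1)\norm h_{L^2(B_{r_0})}$. We integrate over $s$ and use Lemma~\ref{lem:apriori}:
\[
\limsup_{n\to\infty}\norm{\psi_{n,-}\xi_--J_na_n}_{L^2(|z|<\rho^2)}\le C(\rho+\rho^c).
\]
On this tube, the norms of $\psi$ and $\psi_{n,+}$ tend to zero with $\rho$, uniformly in $n$. Outside it, $\psi_n\to\psi$ and $J_na_n\to0$. Letting $\rho\to0$ completes the proof.
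\end{proof}

\subsection{The limit equations}\label{sec:limit}
Let $b:\R\to\C^m$ be smooth and antiperiodic, and put $\varphi=\sum_kb_k\varphi_k$, so that $J_nb=\varphi\,\xi_-$. The sections $\varphi$, $Y\varphi$ and $\partial_z\varphi$ are bounded in $L^2$; in the last one only the cutoff is differentiated. By Cauchy's estimates, $d\,\partial_{\zb}\varphi$ is bounded in $L^2$ as well. By Lemma~\ref{lem:conc}, all four tend to zero outside any fixed tube around $\gamma$.

It follows from \eqref{eq:Dadapt} and \eqref{eq:fields} that $DJ_nb$ is bounded in $L^2$ and converges weakly to zero. The spin up component of $J_nb$ vanishes, so $J_nb\in\dom\cD_n$. The spin down component of $DJ_nb$ is, up to $o(1)$ in $L^2$,
\[
i\big(Y+\partial_{\zb}\bar V\big)\varphi+\frac\tau2\varphi=\sum_k\Big(ib_k'+\frac\tau2b_k\Big)\varphi_k+i\sum_kb_k\,\chi_0\,\eps^{-1}(\cL u_k^n)(s,z/\eps).
\]
By \eqref{eq:frames} we obtain
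\begin{equation}\label{eq:test}
J_n^*\cD_nJ_nb\to Hb .
\end{equation}

Now let $(f_n)$ be a bounded sequence in $\cH$, and put $\psi_n=(\cD_n-i)^{-1}f_n$. Along a subsequence, $f_n\rightharpoonup f$, $J_n^*f_n\rightharpoonup f'$, and Lemma~\ref{lem:compact} applies. It gives $(\cD_{\gamma,\Phi}-i)\psi=f$. Together with \eqref{eq:test} it also gives
\[
\cip b{f'}=\lim\cip{(\cD_n+i)J_nb}{\psi_n}=\lim\cip{(\cD_n+i)J_nb}{\psi+J_na}=\cip{(H+i)b}a .
\]
Smooth antiperiodic functions form a core for $H$, and hence $(H-i)a=f'$. The resolvents of $\cD_{\gamma,\Phi}$ and $H$ are compact. Therefore $(\cD_{\gamma,\Phi}-i)^{-1}f_n\to\psi$ and $(H-i)^{-1}J_n^*f_n\to a$. We conclude that
\[
\big((\cD_n-i)^{-1}-(\cD_{\gamma,\Phi}-i)^{-1}-J_n(H-i)^{-1}J_n^*\big)f_n\to0
\]
along the subsequence. Since $(f_n)$ was arbitrary, the operator in brackets tends to zero in norm. By Remark~\ref{rem:conv}(1), this proves Theorems~\ref{thm:bulk} and~\ref{thm:wall}.\qed

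\appendix
\section{Adjusting the writhe}\label{app}

We use small coils, as in \cite[Appendix~A]{PSS2}, with a scaling that gives a vanishing error. The writhe is conformally invariant, so we work in $\R^3$. Suppose that a knot $\gamma$ is deformed through embedded curves into $\tilde\gamma$, and that the tangent never becomes opposite to its initial value $\bT$. Fuller's formula \cite{Fu,AKT} states that
\[
\Wr(\tilde\gamma)-\Wr(\gamma)=\frac1{2\pi}\int\frac{(\bT\times\tilde{\bT})\cdot(\bT'+\tilde{\bT}')}{1+\bT\cdot\tilde{\bT}}\,\d s .
\]
The right side depends only on the arc which is deformed.

Let $\eta$ be a smooth function supported in a short arc, with $\int\eta^2\,\d s=4\pi$. For real $a,b$ and large $n$, put
\[
\tilde\gamma=\gamma+n^{-3/2}\eta(s)\big(a\cos(ns)\bS+b\sin(ns)\bN\big).
\]
This perturbation is small in $C^1$, so it does not change the type of a link containing $\gamma$. We have
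\begin{align*}
\tilde{\bT}&=\bT+n^{-1/2}\eta\,\big(-a\sin(ns)\bS+b\cos(ns)\bN\big)+O(n^{-1}),\\
\tilde{\bT}'&=-n^{1/2}\eta\,\big(a\cos(ns)\bS+b\sin(ns)\bN\big)+O(1).
\end{align*}
The integrand in Fuller's formula is $\frac12ab\,\eta^2+O(n^{-1/2})$, and so
\begin{equation}\label{eq:coil}
\Wr(\tilde\gamma)-\Wr(\gamma)=ab+O(n^{-1/2}).
\end{equation}
The error is uniform for bounded $a,b$ and for compact smooth families of knots. By the intermediate value theorem, a coil in a given short arc can produce any prescribed change of the writhe.

Finally, let $L_0,L_1$ be as in Lemma~\ref{lem:isotopy}, and let $(L_r)$ be a smooth isotopy between them. By Sard's theorem it misses a point, from which we project stereographically. For each component, let $f(r)$ be the linear interpolation of the writhes at $r=0$ and $r=1$, minus the writhe at time $r$. Then $f(0)=f(1)=0$. Choose a smooth function $a:[0,1]\to[0,1]$ which vanishes near the endpoints and for which $(1-a^2)f$ is uniformly small, and put $b=af$. We apply the coil with these parameters at each time $r$. This does not change $L_0$ or $L_1$. By \eqref{eq:coil}, for large $n$ all writhes stay close to their linear interpolations. The new isotopy therefore consists of admissible links.

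\end{document}
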